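\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\title[Projective groups without finite quotients]{Projective groups without finite quotients: torsion-free examples and nonabelian torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\T}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
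\newcommand{\cR}{\mathcal R}
\newcommand{\et}{\mathrm{\acute et}}

\begin{document}

\begin{abstract}
We construct a smooth complex projective surface whose topological fundamental group is infinite and torsion-free and whose \'etale fundamental group is trivial. More generally, the finite subgroups can be made to be exactly those of any product of finite Coxeter groups and their rotation subgroups. This covers all finite abelian, symmetric and alternating groups, so every finite group embeds in a projective group with trivial profinite completion. The surfaces have ample cotangent bundle and Stein universal cover.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{projective group} is the fundamental group of a smooth complex projective variety, and its finite quotients describe the finite \'etale covers of the variety. Answering questions of Koll\'ar and Poonen, Hu and Wu \cite[Th.~1]{HW} found infinite projective groups with no nontrivial finite quotient. In their examples the finite subgroups are those of a prescribed finite group \(A\), which must be nontrivial, abelian and of odd order. We show that none of these three conditions is necessary.

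The underlying arithmetic phenomenon is due to Deligne \cite{Del} and, for uniform lattices, to Raghunathan \cite{Rag}. Toledo \cite{Tol} used it to produce projective groups that are not residually finite. Hu and Wu, building also on root stack examples of Eyssidieux, put an odd weight on the disjoint mirrors of an orthogonal Shimura orbifold. The resulting cyclic inertia is what makes their groups nontrivial.

We keep this change of weight and add two steps. The first is a lattice in which reflections with pairwise disjoint mirrors generate a subgroup containing a given finite Coxeter group. The reflections are selected by a majority condition at three primes. The second is a central extension by \(\ZZ\), over which the unwanted torsion does not lift. We realize the extension on the join of two polarized varieties. This is the mechanism behind the Heisenberg K\"ahler groups of Campana \cite{Cam} and of Carlson and Toledo \cite{CT}.

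\section{Main results}
We write \(\nc{\cdot}\) for normal closure and \(\widehat Q\) for the profinite completion of \(Q\). Fundamental groups of orbifolds are orbifold fundamental groups. A finite group is \emph{of Coxeter type} if it is a direct product in which each factor is a finite Coxeter group or the rotation subgroup of one. Cyclic groups are rotation subgroups of dihedral groups. The class therefore contains every finite abelian group, including the trivial one, and every symmetric or alternating group.

\begin{theorem}\label{thm:main}
For each finite group \(A\) of Coxeter type there is a smooth connected complex projective surface \(X\), with ample cotangent bundle and Stein universal cover, such that:
\begin{enumerate}
\item \(K=\pi_1(X)\) is infinite and \(\pi_1^{\et}(X)=\widehat K=1\);
\item a finite group embeds in \(K\) if and only if it embeds in \(A\).
\end{enumerate}
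For \(A=1\), the group \(K\) is the fundamental group of a closed aspherical manifold.
\end{theorem}

An ample cotangent bundle implies an ample canonical bundle and Kobayashi hyperbolicity \cite{Kob}. A Stein manifold contains no compact curve, so the fundamental group of the normalization of any irreducible curve in \(X\) has infinite image in \(K\). Thus Theorem~\ref{thm:main} retains every conclusion of \cite[Th.~1]{HW}. Taking \(A\) trivial or symmetric gives the following.

\begin{corollary}\label{cor:main}
There is a nontrivial torsion-free projective group with no nontrivial finite quotient. Every finite group embeds in a projective group with no nontrivial finite quotient.
\end{corollary}

\section{The arithmetic group and its distinguished mirrors}
Fix a finite Coxeter group \(W\) of rank \(l\ge0\), with Coxeter matrix \((m_{ij})\). Let \(k\subset\RR\) be a totally real number field, different from \(\QQ\), which contains the numbers \(2\cos(\pi/m_{ij})\). Let \(R\) be its ring of integers, and choose a positive \(\lambda\in R\) whose other conjugates are negative. Let \(\Lambda\) be the free \(R\)-module with basis \(e_1,e_2,\beta_1,\dots,\beta_7,\alpha_1,\dots,\alpha_l\). Give it the symmetric form
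\[
 (e_i,e_i)=\lambda,\qquad(\beta_i,\beta_i)=-2,\qquad(\alpha_i,\alpha_j)=2\cos(\pi/m_{ij}),
\]
all other products of basis vectors being zero. Each irreducible component of the reflection representation has a unique invariant form up to scale, so the span of the \(\alpha_i\) is negative definite at every real place. Hence \(\Lambda\) has signature \((2,n)\), with \(n=l+7\), and is negative definite at the other places.

Write \(r_v\) for the reflection in \(v\). Identify \(W\) with the group generated by the \(r_{\alpha_i}\), and put \(\beta=\beta_1\) and \(t=r_\beta\). Let \(S\) be the Hermitian symmetric space of positive two-planes in \(\Lambda\otimes_R\RR\). The group \(\mathrm O^+(2,n)\) of isometries preserving a continuous orientation of these planes acts holomorphically on \(S\), with kernel \(\pm1\). Its reflections are the \(r_v\) with \(v\) negative. The mirror of \(r_v\) is the totally geodesic hypersurface \(S_v\) of planes orthogonal to \(v\).

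Let \(\Gamma\) be the group of those \(\gamma\in\mathrm O^+(\Lambda)\) such that
\begin{itemize}
\item for each \(p\in\{3,5,7\}\), \(\gamma\) is congruent modulo \(p\) to an element of \(W\times\langle t\rangle\);
\item if \(W\ne1\), then \(\gamma\) is congruent modulo \(11\) to an element of \(W\).
\end{itemize}
The form is anisotropic, so \(\Gamma\) is a uniform lattice \cite{BHC} and \(Y=\Gamma\backslash S\) is a projective variety. The group \(\Gamma\) contains \(W\) but not \(-1\).

Call a reflection in \(\Gamma\) \emph{distinguished} if it is congruent to \(t\) modulo at least two of the primes \(3,5,7\). The set \(\cR\) of distinguished reflections is closed under conjugation, because \(t\) is central in \(W\times\langle t\rangle\). Let \(N\) be the normal subgroup that it generates, and let \(\cH\subset S\) be the locally finite union of the corresponding mirrors.

We use Minkowski's lemma, that reduction modulo an odd rational prime has torsion-free kernel, and three facts about spin groups. Let \(G\) be the spin group of a form over \(k\) of signature \((2,m)\), \(m\ge6\), which is definite at the other places.
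\begin{enumerate}
\item[(S)] \(G(k)\) is dense in the finite adelic group \(G(\mathbb A_f)\) \cite[Th.~7.12]{PlR}.
\item[(C)] Every finite-index subgroup of a congruence subgroup of \(G(k)\) is a congruence subgroup. Indeed, the congruence kernel is central \cite{Kn} and \(G(k)\) is simple modulo its center \cite[Ch.~IX]{PlR}. The relevant metaplectic kernel vanishes because \(\Spin(2,m)\) is not topologically simply connected; see \cite{PR96} and \cite[Ths.~2 and~3]{PR08}.
\item[(D)] Let \(\widetilde\Delta\) be the inverse image of an arithmetic subgroup of \(G(k)\) in the universal cover of \(\Spin(2,m)\). Every finite-index subgroup of \(\widetilde\Delta\) contains \(2\pi_1(\Spin(2,m))\). This is Deligne's theorem \cite{Del}, in the form given by \cite[Th.~1.4]{Rag} and \cite{PR96}; see also \cite[\S~1.2]{Hill}.
\end{enumerate}

\begin{lemma}\label{lem:mirrors}
\begin{enumerate}
\item[(a)] Distinct distinguished reflections have disjoint mirrors, and their product has infinite order.
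\item[(b)] If \(W\ne1\), each finite subgroup of \(\Gamma\) has a determinant-preserving embedding in \(W\). If \(W=1\), each nontrivial finite subgroup is generated by a distinguished reflection.
\item[(c)] The group \(W\) fixes a point of \(S\setminus\cH\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any two distinguished reflections \(r\ne r'\) are congruent to \(t\) modulo a common prime. Then \(rr'\) is a nontrivial element of a torsion-free congruence kernel, so it has infinite order and fixes no point.

(b) If \(W\ne1\), reduce modulo \(11\). If \(W=1\), a nontrivial finite subgroup has order two, and its generator \(\gamma\) is congruent to \(t\) modulo each of \(3,5,7\). The idempotent \((1-\gamma)/2\) has rank one modulo a prime above \(3\), so it has rank one. Thus \(\gamma\in\cR\).

(c) The group \(W\) fixes the connected manifold of positive planes orthogonal to all the \(\alpha_i\). If this manifold lies in \(S_v\), then \(v\) is in the span of the \(\alpha_i\). In that case \(r_v\) fixes \(\beta\) and is not distinguished. Hence a general point of this manifold is outside \(\cH\).
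\end{proof}

Although \(W\) contains no distinguished reflection, it lies in the group that they generate.

\begin{proposition}\label{prop:majority}
The group \(N\) has finite index in \(\Gamma\) and contains \(W\).
\end{proposition}

\begin{proof}
Let \(G\) be the spin group of \(\Lambda\otimes_Rk\), with its map \(\rho\) to the special orthogonal group. For each rational prime \(p\), let \(\Delta_p\subset G(k\otimes\QQ_p)\) be the compact open subgroup of elements that preserve \(\Lambda\otimes\ZZ_p\) and satisfy the condition imposed on \(\Gamma\) at \(p\), if there is one. Put \(\overline\Delta=\prod_p\Delta_p\) and \(\Delta=G(k)\cap\overline\Delta\). Since \(\Spin(2,n)\) is connected, \(\rho(\Delta)\subset\Gamma\).

Suppose first that \(W\ne1\). Let \(\alpha\) be one of the \(\alpha_i\), and put \(s=r_\alpha\). If \(w,w'\) have the same nonzero norm, the Clifford product \(ww'^{-1}\) belongs to \(G\) and maps to \(r_wr_{w'}\). In particular \(b=\beta\alpha^{-1}\) maps to \(ts\). Orthogonal vectors anticommute, so \(b^{-1}=-b\). For \(p\in\{3,5,7\}\), let \(b_p\in\overline\Delta\) have component \(b\) at \(p\) and component \(1\) elsewhere.

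Take distinct \(p,q\in\{3,5,7\}\). Consider the adelic vector equal to \(\beta\) at \(p\), to \(-\beta\) at \(q\), and to \(\alpha\) at all other primes. It lies in \(G(\mathbb A_f)\alpha\), because the element \((\alpha\mp\beta)(\beta_2+\beta_3)^{-1}\) of \(G(k)\) sends \(\alpha\) to \(\pm\beta\). By (S) it is the limit of a sequence \(w_j\in G(k)\alpha\), and then
\begin{equation}\label{eq:limit}
 w_j\alpha^{-1}\longrightarrow b_pb_q^{-1}\quad\text{in }G(\mathbb A_f).
\end{equation}
For large \(j\) we have \(w_j\alpha^{-1}\in\Delta\), so \(r_{w_j}=\rho(w_j\alpha^{-1})s\) belongs to \(\Gamma\). For large \(j\) it is also congruent to \(t\) modulo \(p\) and modulo \(q\). Therefore \(r_{w_j}\in\cR\).

This shows that \(\cR\) is nonempty when \(W\neq1\). When \(W=1\) we have \(t\in\cR\). By Borel density no reflection is central in \(\Gamma\), so \(\cR\) has at least two elements and \(N\) is infinite by Lemma~\ref{lem:mirrors}(a). An infinite normal subgroup of a lattice in \(\SO^+(2,n)\) has finite index, by Margulis's theorem \cite{Mar}. Hence \(\Gamma/N\) is finite.

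By (S) and (C), the homomorphism \(\Delta\to\Gamma/N\) extends to a continuous homomorphism \(\varphi\colon\overline\Delta\to\Gamma/N\). Let \(\bar s\) be the class of \(s\). For large \(j\) we have \(\varphi(w_j\alpha^{-1})=\bar s\), since \(r_{w_j}\in N\). Thus \eqref{eq:limit} gives \(\varphi(b_pb_q^{-1})=\bar s\) for every ordered pair \((p,q)\). It follows that
\[
 \bar s^{\,3}=\varphi(b_3b_5^{-1})\,\varphi(b_5b_7^{-1})\,\varphi(b_7b_3^{-1})=1 .
\]
Since \(s^2=1\), we get \(s\in N\). This holds for every simple reflection \(s\) of \(W\).
\end{proof}

Let \(\Pi\) be the fundamental group of the orbifold \([(S\setminus\cH)/\Gamma]\). For \(r\in\cR\), a half-turn about the mirror from a nearby point \(y\) to \(ry\) defines an element \(\mu_r\in\Pi\) up to conjugacy. By general position,
\begin{equation}\label{eq:gamma}
 \Gamma=\Pi/\nc{\mu_r^2:r\in\cR},\qquad \Gamma/N=\Pi/\nc{\mu_r:r\in\cR}.
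\end{equation}
The next lemma is the boundary argument of \cite[Lem.~3.4]{Tol} and \cite[Lem.~3]{HW}.

\begin{lemma}\label{lem:boundary}
Each \(\mu_r^8\) is trivial in every finite quotient of \(\Pi\).
\end{lemma}

\begin{proof}
Write \(r=r_v\) with \(v\in\Lambda\). Let \(H\simeq\SO^+(2,n-1)\) be the connected stabilizer of \(v\), and put \(\Gamma_v=\Gamma\cap H\). This is a uniform arithmetic lattice in \(H\). A thin tube about \(S_v\) therefore meets no other distinguished mirror. Choose \(y\) on the boundary of such a tube. The orbit map \(h\mapsto hy\) induces a homomorphism \(\pi_1(\Gamma_v\backslash H)\to\Pi\).

The normal space of \(S_v\) at the plane \(P\) nearest to \(y\) is \(\Hom(P,\RR v)\). So the loop \(\SO(P)\subset H\) carries \(y\) once around the mirror, and its class \(z\in\pi_1(H)\) maps to a conjugate of \(\mu_r^{\pm2}\).

The group \(\pi_1(\Gamma_v\backslash H)\) is the inverse image of \(\Gamma_v\) in the universal cover of \(H\). It contains the inverse image of an arithmetic subgroup of the spin group of \(v^\perp\). Since \(z^2\in\pi_1(\Spin(2,n-1))\), statement (D) shows that \(z^4\) is trivial in all its finite quotients.
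\end{proof}

\section{The weighted orbifold and its isotropy characters}
Fix an odd integer \(d\ge3\). A point \(x\in\cH\) lies on the mirror of exactly one \(r\in\cR\), so its stabilizer \(\Gamma_x\) centralizes \(r\). Choose holomorphic coordinates \((z,u)\in\CC^{n-1}\times\CC\) at \(x\) in which \(\Gamma_x\subset\mathrm U(n-1)\times\mathrm U(1)\) and \(r=(1,-1)\). Put \(u=\eta^d\) and \(w=\eta^2\), and set
\[
 \widetilde\Gamma_x=\{(a,\omega):(a,\omega^d)\in\Gamma_x\},\qquad
 I_x=\widetilde\Gamma_x/\langle(1,-1)\rangle .
\]
The group \(I_x\) acts faithfully on \((z,w)\) by \((a,\omega^2)\). Off the mirror, the charts \((z,u)/\Gamma_x\) and \((z,w)/I_x\) are both equivalent to \((z,\eta)/\widetilde\Gamma_x\). Replacing the first by the second at all \(x\in\cH\) gives a compact effective complex orbifold \(\T\) with coarse space \(Y\). For \(x\notin\cH\) its isotropy group is \(I_x=\Gamma_x\).

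A full turn of \(w\) is \(d\) half-turns of \(u\). Therefore
\[
 L:=\pi_1(\T)=\Pi/\nc{\mu_r^d:r\in\cR}.
\]
By Lemma~\ref{lem:boundary} and \eqref{eq:gamma}, every finite quotient of \(L\) factors through the finite group \(\Gamma/N\). Put
\[
 Q=\ker(L\to\Gamma/N).
\]
The normal core in \(L\) of a finite-index subgroup of \(Q\) has finite index, so it contains \(Q\). Hence \(\widehat Q=1\).

\begin{proposition}\label{prop:metric}
We have \(\T=[B/L]\), where \(B\) is a complex manifold with a proper \(L\)-invariant \(\CAT(0)\) metric. Away from the distinguished mirrors, \(B\) is locally holomorphically isometric to \(S\).
\end{proposition}

\begin{proof}
We follow \cite[Prop.~4]{HW}, whose proof does not depend on the dimension. Let \(\widehat S\) be the completed \(d\)-fold cyclic cover of \(S\) branched along one mirror \(D\). It is \(\CAT(0)\), because \(D\) is closed and convex \cite[Th.~2.1]{All00}. Since \(d\) is odd, the reflection lifts to an isometric involution \(\tau\) with fixed set \(D\), given locally by \(\eta\mapsto-\eta\).

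Allcock's extension theorem \cite[Th.~3.1]{All13} says that a complete geodesic space with a nonempty closed convex subset \(D\) is \(\CAT(0)\) if the following hold:
\begin{enumerate}
\item[(i)] geodesic triangles with a vertex in \(D\) satisfy the \(\CAT(0)\) inequality;
\item[(ii)] the completed tangent cones at points of \(D\) have unique local geodesics;
\item[(iii)] for a fixed \(\delta>0\), the closed ball of radius \(\delta\operatorname{dist}(y,D)\) about each \(y\notin D\) is complete and \(\CAT(0)\).
\end{enumerate}
Apply this to \(\widehat S/\tau\). Its geodesics lift to geodesics of \(\widehat S\), so \(D\) remains convex. A triangle with a vertex on \(D\) lifts to a closed triangle, since that vertex has only one lift. The projection does not increase distances, which gives (i). The tangent cones along \(D\) are products of \(\RR^{2n-2}\) with a flat cone of angle \(d\pi\ge2\pi\), which gives (ii). The midpoint of \([y,\tau y]\) is fixed, so \(\operatorname{dist}(y,\tau y)=2\operatorname{dist}(y,D)\). This gives (iii) with \(\delta=1/4\).

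Small balls in \(\widehat S/\tau\) centered on \(D\) are charts \((z,w)\), on which \(I_x\) acts isometrically. The chart metrics agree locally on overlaps, since each is the completion of the length metric pulled back from \(S\). Thus \(\T\) is a compact orbifold with a locally \(\CAT(0)\) metric. Such an orbifold is developable, with complete \(\CAT(0)\) universal cover \cite[III.$\mathcal G$.2.15]{BH}. This cover is locally compact, hence proper.
\end{proof}

Every finite subgroup \(F\subset L\) fixes a point of \(B\) \cite[II.2.8]{BH}, so it is conjugate into some \(I_x\). Since \(B\) is contractible, a line bundle on \(\T\) has a Chern class in \(H^2(L,\ZZ)\). The restriction of this class to \(H^2(F,\ZZ)=\Hom(F,\CC^*)\) is the character of \(F\) on the fiber at a fixed point.

Let \(\chi\colon\Gamma\to\{\pm1\}\) be either the trivial character or the determinant, taking it trivial if \(W=1\). Then \(A=W\cap\ker\chi\) is \(W\) or its rotation subgroup.

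\begin{proposition}\label{prop:character}
The order of every finite subgroup of \(Q\) divides \(d|W|\). There is a holomorphic line bundle \(\cL\) on \(\T\) with the following properties. Every finite subgroup of \(Q\) on which \(c_1(\cL)\) vanishes embeds in \(A\), and one such subgroup is isomorphic to \(A\).
\end{proposition}

\begin{proof}
We have \(|I_x|=d|\Gamma_x|/2\) on \(\cH\) and \(|I_x|=|\Gamma_x|\) elsewhere. The first assertion follows from Lemma~\ref{lem:mirrors}(b).

Off the distinguished mirrors, let \(\cL\) be the flat bundle defined by \(\chi\). Put \(\epsilon=2\) if \(\chi\) is trivial and \(\epsilon=1\) otherwise. On the chart \((z,\eta)\) at \(x\in\cH\), let \(\widetilde\Gamma_x\) act on the trivial line bundle through
\[
 \psi(a,\omega)=\omega^\epsilon\chi(a,\omega^d).
\]
Since \(\psi(1,-1)=1\), this bundle descends to \((z,w)/I_x\). Multiplication by \(\eta^\epsilon\) identifies the flat bundle with it off the mirror. Two choices of \(\eta\) differ by a unit, so these local extensions define \(\cL\) on \(\T\).

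If \(\psi(a,\omega)=1\), then \(\omega=\pm1\), and the class of \((a,\omega)\) in \(I_x\) has a unique representative with \(\omega=1\). The kernel of the isotropy character is thus isomorphic to \(\{(a,1)\in\Gamma_x:\chi(a,1)=1\}\). At a point outside \(\cH\) the kernel is \(\Gamma_x\cap\ker\chi\). In both cases we obtain a finite subgroup of \(\ker\chi\) that contains no distinguished reflection. It embeds in \(A\) by Lemma~\ref{lem:mirrors}(b).

Finally, take \(x\notin\cH\) fixed by \(W\), using Lemma~\ref{lem:mirrors}(c). The group \(I_x=\Gamma_x\) embeds in \(L\) by Proposition~\ref{prop:metric}. Up to conjugacy, its map to \(\Gamma/N\) is the natural one. By Proposition~\ref{prop:majority}, its subgroup \(A\) lies in \(Q\). The isotropy character on \(A\) is \(\chi|_A=1\).
\end{proof}

\section{Projective realization of the central extensions and proof of the main results}
We use the quasi-projective Lefschetz theorem \cite[Th.~1.1.3]{HL} in the following form. For a smooth connected locally closed subvariety of projective space of dimension at least three, a general hyperplane section is smooth and connected, and its inclusion induces an isomorphism on fundamental groups.

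A \emph{polarized group} will mean a pair \((\pi_1(V),c)\) of the following kind. The variety \(V\) is smooth, connected and projective, has dimension at least four, and has Stein universal cover. The class \(c\in H^2(\pi_1(V),\ZZ)\) pulls back to the Chern class of an ample line bundle on \(V\).

\begin{lemma}\label{lem:realization}
Let \(\cM\) be a very ample line bundle on \(Y\). For large \(j\), the class \(c=c_1(\cL\otimes\cM^j)\) makes \((Q,c)\) a polarized group. It agrees with \(c_1(\cL)\) on all finite subgroups.
\end{lemma}

\begin{proof}
We combine the projective bundle used in \cite[Lem.~6]{HW} with the slicing argument of Kresch and Vistoli \cite{KV}. Let \(E=(\mathcal O_B\oplus T_B)^{\oplus(n+1)}\), let \(h=\operatorname{rk}E-1\), and put \(P=L\backslash\PP(E)\). A power of \(\mathcal O(1)\) descends to \(P\) and is ample on the fibers of \(P\to Y\), which are finite quotients of \(\PP^h\). So \(P\) is projective, of dimension \(n+h\).

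A nontrivial element of \(L\) fixing \(y\in B\) acts on \(\CC\oplus T_yB\) as a nonscalar. Its eigenspaces in \(E_y\) thus have codimension at least \(n+1\). It follows that \(L\) acts freely outside an analytic subset of codimension at least \(n+1\) in the simply connected manifold \(\PP(E)\). The quotient \(P^\circ\) of the free locus is smooth, has fundamental group \(L\), and has complement of dimension less than \(h\) in \(P\).

Cut \(P\) successively by \(h\) general hypersurfaces of degree \(m\ge n\). The result is a smooth projective \(n\)-fold \(V_0\subset P^\circ\) with \(\pi_1(V_0)=L\). Containing a given variety of positive dimension imposes at least \(m+1>\dim Y\) conditions on such a hypersurface. At each step, then, a general hypersurface contains no positive-dimensional component of any fiber over \(Y\). Hence \(V_0\to Y\) is finite and \(\cM\) is ample on \(V_0\).

The universal cover \(\widetilde V\subset\PP(E)\) of \(V_0\) has a proper holomorphic map to \(B\). To see that \(\widetilde V\) is Stein we adapt \cite[Prop.~5]{HW}. Let \(f\) be the squared distance to a point of \(B\). Its second derivative along unit-speed geodesics is at least \(2\) in the weak sense. Cover \(Y\) by finitely many open sets carrying Fubini--Study potentials \(\phi\) for \(\cM\). After shrinking the cover, their pullbacks to \(S\) have bounded Hessians. For small \(\delta>0\), the functions \(f-\delta\phi\) are therefore locally convex off the distinguished mirrors. Convex functions on a K\"ahler manifold are plurisubharmonic \cite{GW}. Being continuous, these functions are also plurisubharmonic across the mirrors.

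Since \(\cM\) is ample on \(V_0\), there is a smooth function \(g\) on \(V_0\) such that every \(\phi+g\) is strictly plurisubharmonic. On \(\widetilde V\), the function
\[
 f+\delta g=(f-\delta\phi)+\delta(\phi+g)
\]
is then a continuous strictly plurisubharmonic exhaustion. So \(\widetilde V\) is Stein \cite{Nar}.

Let \(V\to V_0\) be the finite cover with group \(Q\). The bundle \(\cL\otimes\cM^j\) is ample on \(V\) for large \(j\). The last assertion holds because isotropy groups act trivially on bundles pulled back from \(Y\).
\end{proof}

\begin{lemma}\label{lem:join}
Let \((Q,c)\) and \((Q',c')\) be polarized groups, and let
\[
 1\longrightarrow\ZZ\longrightarrow K\longrightarrow Q\times Q'\longrightarrow1
\]
be the central extension with class \(c-c'\). Then \(K\) is the fundamental group of a smooth projective fourfold with Stein universal cover.
\end{lemma}

\begin{proof}
Let \((V,\mathcal A)\) and \((V',\mathcal A')\) be the corresponding polarized varieties. Let \(C=\operatorname{Spec}\bigoplus_{j\ge0}H^0(V,\mathcal A^j)\) be the affine cone, with vertex \(0\), and define \(C'\) likewise. The punctured cone \(C\setminus0\) is the \(\CC^*\)-bundle of \(\mathcal A^{-1}\). The join
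\[
 J=\bigl((C\times C')\setminus(0,0)\bigr)/\CC^*
\]
is the Proj of the tensor product of the two section rings, graded by total degree. It is projective of dimension \(\dim V+\dim V'+1\). Its open subset \(J^\circ=\bigl((C\setminus0)\times(C'\setminus0)\bigr)/\CC^*\) is the \(\CC^*\)-bundle of \(\mathcal A\boxtimes\mathcal A'^{-1}\) over \(V\times V'\). The Euler class of this bundle is pulled back from \(c-c'\in H^2(Q\times Q',\ZZ)\). In particular it vanishes on \(\pi_2(V\times V')\), and \(\pi_1(J^\circ)=K\).

The complement \(J\setminus J^\circ=V\sqcup V'\) has codimension at least five. A general four-dimensional linear section \(Z\) of \(J\) therefore lies in \(J^\circ\). It is smooth and projective, and \(\pi_1(Z)=K\).

The fibers of \(Z\to V\times V'\) are compact subvarieties of \(\CC^*\), so this map is finite. The cover of \(Z\) with deck group \(Q\times Q'\) is then finite over \(\widetilde V\times\widetilde V'\), and so is Stein. Every covering space of a Stein manifold is Stein \cite{St}.
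\end{proof}

\subsection*{One factor}
Let \(A\) be a finite Coxeter group \(W\) or its rotation subgroup. Proposition~\ref{prop:character} and Lemma~\ref{lem:realization}, with \(d=3\), give a polarized group \((Q,c)\). Apply them a second time to the trivial Coxeter group, with weight a prime \(d'\) not dividing \(6|W|\). We get a polarized group \((Q',c_0')\) in which \(c_0'\) is nonzero on every nontrivial finite subgroup.

The groups \(Q\) and \(Q'\) are finitely generated and have no nontrivial finite quotient, so they are perfect. Thus \(H^2(Q',\ZZ)=\Hom(H_2(Q',\ZZ),\ZZ)\). By ampleness \(c_0'\ne0\). We can therefore write \(c_0'=ec'\), where \(e\ge1\) and \(c'\colon H_2(Q',\ZZ)\to\ZZ\) is surjective. By the Lefschetz \((1,1)\) theorem and Kodaira's criterion, \((Q',c')\) is again a polarized group. The class \(c'\) is still nonzero on every nontrivial finite subgroup.

Let \(K\) be the extension in Lemma~\ref{lem:join}. It is infinite, since it contains \(\ZZ\). In the exact sequence
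\[
 H_2(Q\times Q',\ZZ)\xrightarrow{\;c-c'\;}\ZZ\longrightarrow H_1(K,\ZZ)\longrightarrow0
\]
the first map is onto, so \(K\) is perfect. A finite quotient of \(K\) is generated by the image of the central \(\ZZ\), because \(Q\times Q'\) has no nontrivial finite quotient. It is thus cyclic and perfect. Hence \(\widehat K=1\).

A finite subgroup of \(K\) projects injectively to \(Q\times Q'\). A finite subgroup \(F\subset Q\times Q'\) arises in this way exactly when \(c-c'\) vanishes on it. The two projections \(F_1,F_2\) of \(F\) have orders dividing \(3|W|\) and \(d'\). These numbers are coprime, so \(F=F_1\times F_2\). The vanishing condition becomes \(c|_{F_1}=0\) and \(c'|_{F_2}=0\). The second equation forces \(F_2=1\). By Proposition~\ref{prop:character}, the first forces \(F_1\) to embed in \(A\), and it holds for a copy of \(A\). So \(K\) has properties (1) and (2) of Theorem~\ref{thm:main}.

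\subsection*{Products and surfaces}
For \(A=\prod_iA_i\) of Coxeter type, take the product of the fourfolds constructed for the factors. Its universal cover is Stein, and its fundamental group \(K=\prod_iK_i\) satisfies (1). The group \(K\) contains \(A\), and a finite subgroup of \(K\) lies in the product of its projections. This gives (2).

By Brotbek and Darondeau \cite{BD}, a smooth projective variety contains smooth complete intersections of very ample divisors with ample cotangent bundle, in every dimension up to half of its own; see also Xie \cite{Xie}. Let \(X\) be such a surface in our product. The Lefschetz theorem gives \(\pi_1(X)=K\). The universal cover of \(X\) is then a closed submanifold of a Stein manifold, hence Stein.

\subsection*{The torsion-free case}
For \(A=1\) use one factor, with \(W=1\). Both \(ec\) and \(ec'=c_0'\) are Chern classes of orbifold line bundles. So there is a circle bundle over \([B/Q]\times[B'/Q']\) with class \(e(c-c')\). It is a compact orbifold with contractible universal cover \(B\times B'\times\RR\). Its fundamental group is the pushout of the extension \(K\) along multiplication by \(e\) on \(\ZZ\), and it contains \(K\) with index \(e\). Since \(K\) is torsion-free, \(K\backslash(B\times B'\times\RR)\) is a closed aspherical manifold, of dimension \(29\). This completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.\qed

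\section{Further consequences and remaining cases}
Let \(X\) and \(K\) be the surface and group constructed for \(A=1\). The powers \(K^j\) have cohomological dimension \(29j\). There are thus infinitely many isomorphism classes of torsion-free projective groups with trivial profinite completion.

Hu and Wu use an element of finite order to determine the homotopy type of their universal covers \cite[Cor.~7]{HW}. Their conclusion persists without torsion.

\begin{corollary}
The universal cover of \(X\) is homotopy equivalent to a wedge of infinitely many two-spheres.
\end{corollary}

\begin{proof}
A simply connected Stein surface has the homotopy type of a simply connected two-complex, hence of a wedge of two-spheres. Suppose that there are finitely many. Finitely generated linear groups are residually finite, so \(K\) acts trivially on \(H^*(\widetilde X,\QQ)\). The aspherical manifold above is orientable, because \(K\) is perfect. In the spectral sequence
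\[
 H^p(K,\QQ)\otimes H^q(\widetilde X,\QQ)\Longrightarrow H^{p+q}(X,\QQ),
\]
the nonzero term with \(p=29\) and \(q\) maximal survives. This is impossible, since \(X\) has real dimension four.
\end{proof}

We do not know whether Theorem~\ref{thm:main} holds for every finite group \(A\). For general \(A\) we prove only the embedding in Corollary~\ref{cor:main}, because Proposition~\ref{prop:majority} needs the group prescribed modulo \(11\) to be generated by reflections. Our method also leaves open whether a positive-dimensional smooth projective variety with trivial \'etale fundamental group can itself be aspherical.

\begin{thebibliography}{All13}

\bibitem[All00]{All00} D.~Allcock, \emph{Asphericity of moduli spaces via curvature}, J. Differential Geom. \textbf{55} (2000), 441--451.

\bibitem[All13]{All13} D.~Allcock, \emph{Completions, branched covers, Artin groups, and singularity theory}, Duke Math. J. \textbf{162} (2013), 2645--2689.

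\bibitem[BHC]{BHC} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.

\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BD]{BD} D.~Brotbek and L.~Darondeau, \emph{Complete intersection varieties with ample cotangent bundles}, Invent. Math. \textbf{212} (2018), 913--940.

\bibitem[Cam]{Cam} F.~Campana, \emph{Remarques sur les groupes de K\"ahler nilpotents}, Ann. Sci. \'Ecole Norm. Sup. \textbf{28} (1995), 307--316.

\bibitem[CT]{CT} J.~Carlson and D.~Toledo, \emph{Quadratic presentations and nilpotent K\"ahler groups}, J. Geom. Anal. \textbf{5} (1995), 359--377.

\bibitem[Del]{Del} P.~Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris \textbf{287} (1978), A203--A208.

\bibitem[GW]{GW} R.~Greene and H.~Wu, \emph{On the subharmonicity and plurisubharmonicity of geodesically convex functions}, Indiana Univ. Math. J. \textbf{22} (1973), 641--653.

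\bibitem[HL]{HL} H.~Hamm and L\^e D\~ung Tr\'ang, \emph{Lefschetz theorems on quasi-projective varieties}, Bull. Soc. Math. France \textbf{113} (1985), 123--142.

\bibitem[Hill]{Hill} R.~Hill, \emph{Non-residually finite extensions of arithmetic groups}, arXiv:1807.11449.

\bibitem[HW]{HW} W.~Hu and P.~Wu, \emph{Projective surfaces with infinite fundamental group and trivial profinite completion}, arXiv:2611.17847.

\bibitem[Kn]{Kn} M.~Kneser, \emph{Normalteiler ganzzahliger Spingruppen}, J. Reine Angew. Math. \textbf{311/312} (1979), 191--214.

\bibitem[Kob]{Kob} S.~Kobayashi, \emph{Negative vector bundles and complex Finsler structures}, Nagoya Math. J. \textbf{57} (1975), 153--166.

\bibitem[KV]{KV} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004), 188--192.

\bibitem[Mar]{Mar} G.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

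\bibitem[Nar]{Nar} R.~Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. \textbf{146} (1962), 195--216.

\bibitem[PlR]{PlR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PR96]{PR96} G.~Prasad and A.~Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES \textbf{84} (1996), 91--187.

\bibitem[PR08]{PR08} G.~Prasad and A.~Rapinchuk, \emph{Developments on the congruence subgroup problem after the work of Bass, Milnor and Serre}, arXiv:0809.1622.

\bibitem[Rag]{Rag} M.~S.~Raghunathan, \emph{Torsion in cocompact lattices in coverings of \(\Spin(2,n)\)}, Math. Ann. \textbf{266} (1984), 403--419.

\bibitem[St]{St} K.~Stein, \emph{\"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume}, Arch. Math. \textbf{7} (1956), 354--361.

\bibitem[Tol]{Tol} D.~Toledo, \emph{Projective varieties with non-residually finite fundamental group}, Publ. Math. IH\'ES \textbf{77} (1993), 103--119.

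\bibitem[Xie]{Xie} S.-Y.~Xie, \emph{On the ampleness of the cotangent bundles of complete intersections}, Invent. Math. \textbf{212} (2018), 941--996.

\end{thebibliography}

\end{document}
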